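\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\DQ}{\mathrm{DQ}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hemisystems of dual polar spaces]{Hemisystems of the dual polar spaces $\DQ(6,q)$ and $\DQ^-(7,q)$}
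\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hemisystems of the dual polar spaces $\DQ(6,q)$ and $\DQ^-(7,q)$ for every odd prime power $q$. The first family proves a conjecture of Bamberg, Lansdown and Lee. Both families are $2$-designs whose blocks are generators of a quadric, and the number of inequivalent examples grows exponentially with $q$. We also show that the affine two-intersection sets of Feng, Momihara and Xiang, so far known in characteristic $3$, exist in $\AG(2,p^{2k})$ for every prime $p\equiv 3\pmod 4$.
\end{abstract}

\maketitle

\section{Introduction}

Regular systems go back to Segre \cite{Segre}, who asked for sets of lines of a Hermitian surface covering each point equally often. He proved that a nontrivial set of this kind must contain half of the lines, and he called it a hemisystem. The notion makes sense in any finite polar space of rank $r$. A set $\cH$ of generators is an {\it $m$-ovoid of the dual polar space} if each totally singular subspace of vector dimension $r-1$ lies in exactly $m$ members of $\cH$. It is a {\it hemisystem} if $m$ is half the number of generators through such a subspace. The empty set and the set of all generators are the {\it trivial} $m$-ovoids. In the language of \cite{KSW}, an $m$-ovoid is an $(r-1)$-design in the polar space whose blocks are generators.

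In rank two there are many examples, beginning with the infinite family of Cossidente and Penttila \cite{CPen}; see also \cite{BGR,BLMX,CCEM,CMPS}. In higher rank, sets of generators covering the {\it points} evenly were constructed in \cite{CPav,CMPS,LN}. Covering the {\it lines} evenly has proved much harder. In a hyperbolic quadric one can take either family of generators, but otherwise few examples are known. De Bruyn and Vanhove found a hemisystem of $\DQ(6,3)$ and a $2$-ovoid of $\DQ^-(7,2)$, and hemisystems of $\DQ(6,q)$ were later found for $q=5,7,11$ \cite{BLL,Lansdown}; see the account in \cite{KSW}. Kiermaier, Schmidt and Wassermann \cite{KSW} computed many further $2$-designs in polar spaces over $\F_2$ and $\F_3$. Wei\ss{} \cite{Weiss} proved that designs of every strength exist, but her theorem needs the rank to be large compared with the dimension of the blocks, so it does not apply to generators.

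There are also strong restrictions. Extending work of Segre and of Vanhove \cite{Vanhove}, Bamberg, Lansdown and Lee \cite{BLL} showed that for $r\ge 3$ every nontrivial $m$-ovoid of $\DQ(2r,q)$, $\mathrm{DW}(2r-1,q)$ or $\mathrm{DH}(2r-1,q^2)$ is a hemisystem. In particular $q$ must be odd. They conjectured that $\mathrm{DW}(5,q)$ never has a hemisystem, and that the parabolic case behaves in the opposite way.

\begin{conj}[{\cite[Section 4]{BLL}}]\label{conj}
The dual polar space $\DQ(6,q)$ has a hemisystem whenever $q$ is an odd prime power.
\end{conj}

We prove this conjecture together with its analogue for $\DQ^-(7,q)$ (Theorem~\ref{thm:main}). Consequently $\DQ(6,q)$ has a nontrivial $m$-ovoid if and only if $q$ is odd. We know of no earlier infinite family of nontrivial $m$-ovoids in either space.

Our method has some resemblance to the construction of Cameron-Liebler line classes by Feng, Momihara and Xiang \cite{FMX}. Their line classes are unions of orbits of a torus, and the orbits are selected by attaching signs to the points of a conic. The sign of a point is the quadratic character of a linear form, with a separate rule where the form vanishes. The resulting sums are small because the signs cancel. In particular, along a tangent line a linear function takes each value in $\F_q$ once, so that a single term survives \cite[Section 3]{FMX}. Our construction runs as follows. Orbits of three commuting dihedral groups cut the lines of $\cQ(4,q)$ or $\cQ^-(5,q)$ into hyperbolic quadrics. We lift these quadrics to rank three, where they overlap, but only in the planes through one point. The overlaps are parametrized by tangent lines or tangent planes at that point, and signs of the above kind reduce each of them to a single term. No Gauss sums are needed.

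Two other ingredients have precedents. Partitions into hyperbolic sections were used to obtain hemisystems by Cossidente, Marino, Pavese and Smaldore \cite{CMPS}, and free choices made at a base point occur in the hemisystems of flock quadrangles \cite{BGR}. The new step is the passage from a partition in one rank to a hemisystem in the next.

Section~\ref{sec:pre} recalls the facts on quadrics that we need. In Section~\ref{sec:X} we define a set $\cX$ of subspaces and determine which of them are perpendicular to a given generator. Section~\ref{sec:main} contains the construction and its consequences. In Section~\ref{sec:aff} we explain why the lifting cannot simply be repeated. This leads to the affine two-intersection sets of \cite{FMX}, which we extend from characteristic $3$ to all characteristics $p\equiv3\pmod 4$. A few problems are listed at the end.

\section{Preliminaries}\label{sec:pre}

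Throughout, $q$ is an odd prime power and $F=\F_q$. We write $\sgn$ for the quadratic character of $F$, with values in $\Z$ and $\sgn(0)=0$. All dimensions are vector space dimensions, so a line of a quadric has dimension $2$.

\subsection{Preliminaries on quadrics}
Let $V$ be a vector space over $F$ with a nondegenerate quadratic form $Q$, and put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. The {\it generators} of $V$ are its maximal totally singular subspaces, and their common dimension $r$ is the {\it rank}. We have $\dim V=2r+e$ with $e\in\{0,1,2\}$. The space is hyperbolic, parabolic or elliptic according as $e=0$, $1$ or $2$, and its quadric is then $\cQ^+(2r-1,q)$, $\cQ(2r,q)$ or $\cQ^-(2r+1,q)$. We use Witt's extension and cancellation theorems and the following standard facts; see \cite{Taylor}.

\begin{result}\label{res}
\begin{enumerate}
\item There is a unique $2$-dimensional anisotropic space up to isometry. The orthogonal sum of two copies of it is hyperbolic.
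\item Each totally singular $(r-1)$-dimensional subspace lies in $q^e+1$ generators.
\item If $e=0$, the generators fall into two families, with $L$ and $L'$ in the same family exactly when $r-\dim(L\cap L')$ is even. The two generators through a totally singular $(r-1)$-dimensional subspace lie in different families.
\end{enumerate}
\end{result}

\subsection{Preliminaries on hemisystems}
From now on $e\in\{1,2\}$. Call an integer-valued function $f$ on the generators of $V$ {\it balanced} if
\[
\sum_{L\supset T}f(L)=0
\]
for every totally singular subspace $T$ of dimension $r-1$. A set $\cH$ of generators is a hemisystem if and only if the function equal to $1$ on $\cH$ and to $-1$ elsewhere is balanced.

An {\it axis} of $V$ is a nondegenerate $e$-dimensional subspace $S$ such that $S^\perp$ is hyperbolic. Then $S^\perp$ has rank $r$, so its generators are generators of $V$. Choose one of its two families, and define
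\[
\varepsilon_S(L)=\begin{cases}
1,&\text{if $L\subset S^\perp$ and $L$ is in the chosen family},\\
-1,&\text{if $L\subset S^\perp$ and $L$ is in the other family},\\
0,&\text{if $L\not\subset S^\perp$}.
\end{cases}
\]

\begin{lemma}\label{lem:bal}
For every axis $S$, the function $\varepsilon_S$ is balanced.
\end{lemma}
\begin{proof}
Let $T$ be totally singular of dimension $r-1$. If $T\not\subset S^\perp$, then $\varepsilon_S$ vanishes on all generators through $T$. If $T\subset S^\perp$, then by Result~\ref{res} it takes each of the values $1$ and $-1$ once on these generators and vanishes on the rest.
\end{proof}

It therefore suffices to find an integer combination of the functions $\varepsilon_S$ that takes only the values $\pm1$. We call a set $\cS$ of axes a {\it hyperbolic partition} of $V$ if every generator is perpendicular to exactly one member of $\cS$.

\section{The set $\cX$ and its properties}\label{sec:X}

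We begin with a hyperbolic partition in rank two.

\begin{notation}\label{not:W}
Let $V_0$ have rank $2$ and dimension $4+e$. It is the orthogonal sum of a hyperbolic $4$-space and an anisotropic $e$-space. By Result~\ref{res}(1) we can therefore write
\[
V_0=W_1\perp W_2\perp W_3,
\]
where each $W_i$ is anisotropic, $\dim W_1=\dim W_2=2$ and $\dim W_3=e$. Let $\pi_i$ be the orthogonal projection onto $W_i$.
\end{notation}

\begin{lemma}\label{lem:type}
For each totally singular line $\ell$ of $V_0$ there is an $i$ with $\dim\pi_i(\ell)=2$.
\end{lemma}
\begin{proof}
Suppose not. Then there are nonzero vectors $w_i\in W_i$ and linear forms $\lambda_i$ on $\ell$ with $\pi_i(v)=\lambda_i(v)w_i$ for all $v\in\ell$. Since $\ell$ is totally singular,
\[
Q(w_1)\lambda_1^2+Q(w_2)\lambda_2^2+Q(w_3)\lambda_3^2=0,
\]
and all three coefficients are nonzero. The forms $\lambda_i$ have no common zero other than $0$, so two of them are linearly independent. The two corresponding terms add up to a quadratic form of rank $2$, while the third has rank at most $1$. This is a contradiction.
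\end{proof}

The {\it type} of $\ell$ is the least $i$ with $\dim\pi_i(\ell)=2$. If $\ell$ has type $i$, we put $Y(\ell)=W_i+\ell$.

\begin{proposition}\label{prop:part}
The subspaces $Y(\ell)^\perp$, where $\ell$ runs through the totally singular lines of $V_0$, form a hyperbolic partition of $V_0$. It has $N_e$ members, where
\[
N_1=\frac{q^2+1}{2},\qquad N_2=\frac{(q^2+1)(q^2-q+1)}{2}.
\]
\end{proposition}
\begin{proof}
Let $\ell$ have type $i$. Put $\rho=1-\pi_i$ and $W'=\rho(\ell)\subset W_i^\perp$. For nonzero $v\in\ell$ we have $\pi_i(v)\neq0$, and hence
\[
Q(\rho(v))=-Q(\pi_i(v))\neq 0.
\]
Thus $W'$ is anisotropic of dimension $2$, and $Y(\ell)=W_i\perp W'$ is hyperbolic of dimension $4$. So $Y(\ell)^\perp$ is an axis perpendicular to $\ell$.

Let $\ell'$ be any totally singular line in $Y(\ell)$. It meets both $W_i$ and $W'$ trivially, so $\pi_i(\ell')=W_i$ and $\rho(\ell')=W'$. For $j\neq i$ we have $\pi_j=\pi_j\rho$, whence
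\[
\pi_j(\ell')=\pi_j(W')=\pi_j(\ell).
\]
Therefore $\ell'$ also has type $i$, and $Y(\ell')=W_i\perp W'=Y(\ell)$. This shows that each line lies in exactly one of the subspaces $Y(\ell)$. Each of these contains $2(q+1)$ of the $(q^e+1)(q^{e+1}+1)$ totally singular lines, which gives the count.
\end{proof}

\begin{remark}
The totally singular lines in $Y(\ell)$ are the graphs of the linear maps $W_i\to W'$ that multiply $Q$ by $-1$. They form one orbit of the dihedral group $\mathrm O(W_i)$, and the two reguli are orbits of its cyclic subgroup of order $q+1$. Partitions of the lines of $\cQ^-(5,q)$ into hyperbolic quadrics appear in \cite{CMPS}, and we claim no novelty for existence in rank two. The proof is included because it is short and treats both values of $e$.
\end{remark}

The next step works in any rank.

\begin{notation}\label{not:X}
Let $V_0$ have rank $r\geq 2$ and dimension $2r+e$. Let
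\[
V=V_0\perp\la u,u'\ra,\qquad Q(u)=Q(u')=0,\quad B(u,u')=1.
\]
Then $V$ has rank $r+1$, and $u^\perp=V_0\oplus\la u\ra$. For a subspace $T$ of $V$, let $T^\flat$ be the image of $T\cap u^\perp$ under the projection onto $V_0$ along $u$.

Suppose that $\cS$ is a hyperbolic partition of $V_0$. For $S\in\cS$ and $\alpha$ in the dual space $S^*$, put
\[
S_\alpha=\{x+\alpha(x)u:\,x\in S\},
\]
and define
\[
\cX=\{S_\alpha:\,S\in\cS,\ \alpha\in S^*\}.
\]
\end{notation}

When $e=1$, the subspaces $S_\alpha$ with $S$ fixed are the $q$ nonsingular points of a line tangent to the quadric at $\la u\ra$. When $e=2$, they are the $q^2$ lines not through $\la u\ra$ in a plane that meets the quadric only in $\la u\ra$.

If $L$ is a generator of $V$, then $L^\flat$ is a generator of $V_0$. Indeed, $L^\flat$ is totally singular. If $u\in L$, then $L=L^\flat\oplus\la u\ra$. If $u\notin L$, then $L\not\subset u^\perp$ by maximality, so $L\cap u^\perp$ has dimension $r$ and projects injectively.

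\begin{lemma}\label{lem:inc}
Every member of $\cX$ is an axis of $V$. Let $L$ be a generator of $V$, and let $S$ be the member of $\cS$ perpendicular to $L^\flat$.
\begin{enumerate}
\item If $u\notin L$, then $L$ is perpendicular to exactly one member of $\cX$.
\item If $u\in L$, then the members of $\cX$ perpendicular to $L$ are exactly the $q^e$ subspaces $S_\alpha$ with $\alpha\in S^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R\in\cS$ and $\alpha\in R^*$. The map $x\mapsto x+\alpha(x)u$ is an isometry from $R$ onto $R_\alpha$. By Witt's theorem, $R_\alpha^\perp$ is isometric to $(R^\perp\cap V_0)\perp\la u,u'\ra$, which is hyperbolic. So $R_\alpha$ is an axis.

For $x\in R$, $y\in V_0$ and $b\in F$ we have $B(y+bu,\,x+\alpha(x)u)=B(y,x)$. Hence $L\cap u^\perp$ is perpendicular to $R_\alpha$ if and only if $L^\flat$ is perpendicular to $R$, that is, if and only if $R=S$. If $u\in L$, then $L\cap u^\perp=L$, and (2) follows.

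If $u\notin L$, then $L$ is spanned by $L\cap u^\perp$ and a vector $v=y+bu+u'$ with $y\in V_0$. For $x\in S$,
\[
B(v,\,x+\alpha(x)u)=B(y,x)+\alpha(x).
\]
This vanishes on all of $S$ for exactly one $\alpha\in S^*$, which proves (1).
\end{proof}

We must also label the families in the various spaces $S_\alpha^\perp$ consistently. For each $S\in\cS$, fix the function $\varepsilon_S$ on the generators of $V_0$.

\begin{lemma}\label{lem:label}
For each $S_\alpha\in\cX$, the family defining $\varepsilon_{S_\alpha}$ can be chosen so that
\begin{equation}\label{eq:label}
\varepsilon_{S_\alpha}(M+\la u\ra)=\varepsilon_S(M)
\end{equation}
for every generator $M$ of $V_0$.
\end{lemma}
\begin{proof}
Both sides vanish unless $M$ is perpendicular to $S$. If $M$ and $M'$ are both perpendicular to $S$, then $M+\la u\ra$ and $M'+\la u\ra$ lie in $S_\alpha^\perp$, and
\[
(r+1)-\dim\big((M+\la u\ra)\cap(M'+\la u\ra)\big)=r-\dim(M\cap M').
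\]
By Result~\ref{res}(3), they are in the same family exactly when $M$ and $M'$ are. So one of the two choices gives \eqref{eq:label}.
\end{proof}

\section{A construction of hemisystems with $m=\frac{q^e+1}{2}$}\label{sec:main}

We keep Notation~\ref{not:X} and the labelling \eqref{eq:label}. It remains to attach signs to the members of $\cX$. Call a map $s:\cX\to\{1,-1\}$ {\it admissible} if
\begin{equation}\label{eq:adm}
\sum_{\alpha\in S^*}s(S_\alpha)=\pm1\qquad\text{for every }S\in\cS.
\end{equation}
Here is an explicit choice, similar to the signs of \cite[Section 3]{FMX}. Put $\sigma(t)=\sgn(t)$ for $t\in F^*$ and $\sigma(0)=1$, so that $\sum_{t\in F}\sigma(t)=1$. Fix a basis $x_1,\dots,x_e$ of each $S\in\cS$, and set
\[
s(S_\alpha)=\prod_{i=1}^e\sigma(\alpha(x_i)).
\]
The sum in \eqref{eq:adm} is then $\big(\sum_t\sigma(t)\big)^e=1$.

For any admissible $s$, define
\[
f_s=\sum_{X\in\cX}s(X)\,\varepsilon_X,\qquad \cH_s=\{L:\,f_s(L)=1\}.
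\]

\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power, and let $\cS$ be the hyperbolic partition of Proposition~\ref{prop:part}. For every admissible $s$, the set $\cH_s$ is a hemisystem of $\DQ(6,q)$ if $e=1$, and of $\DQ^-(7,q)$ if $e=2$. The number of pairwise inequivalent hemisystems obtained in this way is at least
\[
2^{(1/2-o(1))\,q^{3e}}\qquad\text{as } q\to\infty .
\]
In particular, Conjecture~\ref{conj} is true.
\end{theorem}

The existence statement is the case $r=2$ of the following proposition.

\begin{proposition}\label{prop:lift}
Let $\cS$ be any hyperbolic partition of a space $V_0$ of rank $r\geq 2$. For every admissible $s$, the set $\cH_s$ is a hemisystem of the dual polar space of $V$. Different maps $s$ give different hemisystems.
\end{proposition}
\begin{proof}
The function $f_s$ is balanced by Lemma~\ref{lem:bal}, so we need only show that $f_s(L)=\pm1$ for every generator $L$. Let $S$ be the member of $\cS$ perpendicular to $L^\flat$.

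{\bf Case 1: $u\notin L$.} By Lemma~\ref{lem:inc}(1), there is exactly one $X\in\cX$ with $\varepsilon_X(L)\neq0$. Thus
\begin{equation}\label{eq:case1}
f_s(L)=s(X)\varepsilon_X(L)=\pm1.
\end{equation}

{\bf Case 2: $u\in L$.} By Lemma~\ref{lem:inc}(2), \eqref{eq:label} and \eqref{eq:adm},
\[
f_s(L)=\sum_{\alpha\in S^*}s(S_\alpha)\varepsilon_{S_\alpha}(L)
=\varepsilon_S(L^\flat)\sum_{\alpha\in S^*}s(S_\alpha)=\pm1.
\]

Hence $\cH_s$ is a hemisystem. For each $X\in\cX$, the nondegenerate space $X^\perp$ has a generator $L$ not containing $u$. Then \eqref{eq:case1} recovers $s(X)$ from $\cH_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $V$ has rank $3$ and dimension $6+e$, so its quadric is $\cQ(6,q)$ or $\cQ^-(7,q)$. By Proposition~\ref{prop:lift}, each $\cH_s$ is a hemisystem.

Put $n=q^e$. The number of admissible maps is
\[
\left(2\binom{n}{(n-1)/2}\right)^{N_e}\geq\left(\frac{2^{n+1}}{n+1}\right)^{N_e},
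\]
and $nN_e=(1/2-o(1))q^{3e}$. These maps give distinct hemisystems. Since $\dim V\le 8$, the collineation group of the quadric has order at most $q^{65}$. Dividing by this number gives the bound.
\end{proof}

For $q=3$ and $e=1$, the hemisystem is unique up to equivalence \cite{BLL}, so we recover the example of De Bruyn and Vanhove. In general we obtain $2$-designs in all higher ranks as well. For parabolic quadrics, the corresponding statement with points in place of lines is the existence result of \cite{LN}.

\begin{corollary}
Let $q$ be odd and $r\geq3$. Each of $\cQ(2r,q)$ and $\cQ^-(2r+1,q)$ has a set of generators that contains exactly half of the generators through every line.
\end{corollary}
\begin{proof}
We use induction on $r$, starting from Theorem~\ref{thm:main}. Let $f$ be a $\pm1$-valued function on the generators of $V_0$ whose sum over the generators through any line is $0$. By double counting, its sum over the generators through any point is also $0$. Define $g(L)=f(L^\flat)$ on the generators of $V=V_0\perp\la u,u'\ra$.

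Let $T$ be a totally singular line of $V$. Then $T^\flat$ is a point or a line, and $L\supset T$ implies $L^\flat\supset T^\flat$. By Witt's extension theorem, the isometries fixing $T+\la u\ra$ pointwise are transitive on the subspaces $M+\la u\ra$, where $M$ is a generator of $V_0$ containing $T^\flat$. Since $L^\flat+\la u\ra=(L\cap u^\perp)+\la u\ra$, the number $c$ of generators $L\supset T$ with $L^\flat=M$ is the same for all such $M$. Therefore $\sum_{L\supset T}g(L)=c\sum_{M\supset T^\flat}f(M)=0$.
\end{proof}

\begin{remark}\label{rem:tight}
The parabolic hemisystems are relatives of Cameron-Liebler line classes. Embed $V$ as a hyperplane $z^\perp$ of a hyperbolic $8$-space. Each plane of $\cQ(6,q)$ lies in one solid of a fixed family of $\cQ^+(7,q)$, so we may identify planes with these solids. For an axis $\la x\ra$, scaled so that $Q(x)=-Q(z)$, the function $\varepsilon_{\la x\ra}$ is then, up to sign, the difference of the indicator functions of the solids through $\la x+z\ra$ and through $\la x-z\ra$. Triality therefore turns $\cH_s$ into a $\frac{q^3+1}{2}$-tight set of $\cQ^+(7,q)$, just as the Klein correspondence turns a Cameron-Liebler line class into a tight set of $\cQ^+(5,q)$.
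\end{remark}

\section{Affine two-intersection sets}\label{sec:aff}

It is tempting to lift twice and so reach rank four. For $e=1$, each axis would then be replaced by an affine plane of axes, and a generator could be perpendicular to those on any one line of this plane. We would need signs $s$ on $\AG(2,q)$ whose sum $s(\ell)$ along every line $\ell$ is $\pm1$. However, each point is on $q+1$ lines and each pair of points is on one, so
\begin{equation}\label{eq:var}
\sum_\ell s(\ell)^2=q^3+\Big(\sum_{P}s(P)\Big)^2 .
\end{equation}
There are only $q^2+q$ lines. Hence if $|s(\ell)|$ is constant, its square exceeds $q-1$, and it is at least $\sqrt q$.

Equality is itself of interest. It means that the points with sign $1$ form a {\it set of type} $\big(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\big)$: every line meets the set in one of these two numbers of points. Both numbers then occur, since otherwise the total sum would be $\pm q^{3/2}$, contrary to \eqref{eq:var}. In affine planes of odd order, sets with two intersection numbers were found for order $9$ by Penttila and Royle \cite{PR}, for order $81$ by Rodgers \cite{Rodgers}, and for all orders $3^{2k}$ in \cite[Section 5]{FMX}. The proof in \cite{FMX} relies on characteristic $3$. We show that the construction does not.

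\begin{notation}
Let $q\equiv1\pmod4$, let $\omega$ generate $F^*$, and put $C_i=\omega^i\la\omega^4\ra$. Let $\Tr$ and $\Norm$ be the trace and norm from $E=\F_{q^3}$ to $F$. We take $\{x\in E:\Tr(x)=1\}$ as our model of $\AG(2,q)$, and define
\[
\cK=\{x\in E:\,\Tr(x)=1,\ \Norm(x)\in C_0\cup C_1\}.
\]
\end{notation}

\begin{theorem}\label{thm:aff}
Let $q=p^{2k}$ with $p\equiv3\pmod4$ prime. Then $\cK$ is a set of type $\big(\frac{q-\sqrt q}{2},\frac{q+\sqrt q}{2}\big)$ in $\AG(2,q)$.
\end{theorem}

For $p=3$, this is the set of \cite{FMX} in other coordinates. The proof rests on the following evaluation, for which we use the group law on an elliptic curve \cite[Chapter III]{Silverman}.

\begin{lemma}\label{lem:ell}
Let $q\equiv1\pmod 4$, and let $h$ be a monic irreducible cubic over $F$. For $d\in F^*$, put
\[
A_d=\sum_{\substack{x,y\in F\\ dy^2=h(x)}}\sgn(y).
\]
If $dd'$ is a nonsquare, then $A_d^2+A_{d'}^2=4q$.
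\end{lemma}
\begin{proof}
Let $\Gamma$ be the group of $F$-rational points of the elliptic curve $dy^2=h(x)$, with identity $O$, and let $n_d=|\Gamma|-1$. Since $h$ has no root in $F$, no affine point has $y=0$. So $\Gamma$ has odd order. It follows that $(P,R)\mapsto(P+R,P-R)$ is a bijection of $\Gamma^2$, and that it preserves
\[
\Omega=\{(P,R):\,P\ne O,\ R\neq O,\ P\neq\pm R\}.
\]
For $(P,R)\in\Omega$, the chord rule gives
\[
x_{P+R}-x_{P-R}
=d\,\frac{(y_P-y_R)^2-(y_P+y_R)^2}{(x_P-x_R)^2}
=\frac{-4d\,y_Py_R}{(x_P-x_R)^2}.
\]
Apply $\sgn$ and sum over $\Omega$. As $\sgn(-1)=1$, each of the $2n_d$ pairs of affine points with $P=\pm R$ contributes $1$ to $A_d^2$. Therefore
\begin{equation}\label{eq:ell}
\sum_{(P,R)\in\Omega}\sgn(x_P-x_R)=\sgn(d)\,(A_d^2-2n_d).
\end{equation}
There are $1+\sgn(dh(a))$ points with $x$-coordinate $a$, and $\sgn$ sums to $0$ over $F$. So the left side of \eqref{eq:ell} equals
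\[
\sum_{a,b\in F}\big(1+\sgn(dh(a))\big)\big(1+\sgn(dh(b))\big)\sgn(a-b)
=\sum_{a,b\in F}\sgn\big(h(a)h(b)(a-b)\big),
\]
which does not depend on $d$. Since $\sgn(d')=-\sgn(d)$, we obtain
\[
A_d^2+A_{d'}^2=2(n_d+n_{d'})=4q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
A line has the form $\ell=\{a+tb:\,t\in F\}$ with $\Tr(a)=1$, $\Tr(b)=0$ and $b\neq0$. Then $a/b\notin F$. Hence $\Norm(a+tb)=c\,h(t)$, where $c=\Norm(b)$ and $h(t)=\Norm(t+a/b)$ is a monic irreducible cubic.

Let $m_i$ be the number of $t\in F$ with $c\,h(t)\in C_i$. For $i=0,1$, the equation $\omega^iy^2=c\,h(t)$ has two square solutions $y$ if $c\,h(t)\in C_i$, two nonsquare solutions if $c\,h(t)\in C_{i+2}$, and none otherwise. Thus $A_{\omega^i/c}=2(m_i-m_{i+2})$, and Lemma~\ref{lem:ell} gives
\[
(m_0-m_2)^2+(m_1-m_3)^2=q=p^{2k}.
\]
Since $p$ is a prime of $\Z[\sqrt{-1}]$, one of the two differences is $0$ and the other is $\pm p^k$. As $m_0+m_1+m_2+m_3=q$, we conclude that $|\ell\cap\cK|=m_0+m_1=(q\pm p^k)/2$.
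\end{proof}

\section*{Concluding Remarks}
We have shown that the parabolic and elliptic dual polar spaces of rank three have hemisystems over every finite field of odd order. By Proposition~\ref{prop:lift}, a hyperbolic partition in rank three would give a hemisystem in rank four. In the parabolic case, the points $\la x\pm z\ra$ of Remark~\ref{rem:tight} would then form an ovoid of $\cQ^+(7,q)$, so a construction valid for all odd $q$ is likely to be difficult. We do not know whether $\cQ^-(7,q)$ has a hyperbolic partition.

Our method depends on hyperbolic sections of full rank, and it says nothing about the conjectured nonexistence of hemisystems in $\mathrm{DW}(5,q)$ and $\mathrm{DH}(5,q^2)$. Theorem~\ref{thm:aff} also leaves open the affine planes of order $p^{2k}$ with $p\equiv1\pmod4$.

\end{document}
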